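\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}
\title[Linearity of higher rank cohomology jump loci]{Linearity of cohomology jump loci at every polystable bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

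\begin{abstract}
By a theorem of Green and Lazarsfeld, the cohomology jump loci of flat line bundles on a compact K\"ahler manifold are linear. For higher rank bundles with vanishing Chern classes, Wang showed that a jump locus is a linear section of Nadel's quadratic cone near a stable bundle whose cohomology has exactly the prescribed dimension. We prove a linearity theorem with neither restriction, in which the quadratic equations also disappear. Near any polystable bundle, every jump locus is the image of finitely many linear spaces under the exponential map, and thickenings of these spaces account for its nilpotents. For semisimple local systems we prove an analogue in which only the moment map equation remains.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a connected compact K\"ahler manifold. Our starting point is the structure theorem for the jump loci of line bundles.

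\begin{thm}[Green--Lazarsfeld, \cite{gl}]\label{GL}
For all $i$ and $k$, the set of $L\in\Pic^\tau(X)$ with $\dim H^i(X,L)\geq k$ is a finite union of translated subtori.
\end{thm}

To discuss higher rank, let $\Mbar$ be the set of isomorphism classes of polystable bundles of rank $r$ with vanishing rational Chern classes. By \cite{uy}, it is the compact space $\Hom(\pi_1(X),U(r))/U(r)$. It contains the moduli space $\mathcal M$ of stable bundles as an open subset. Given $E\in\Mbar$ with a flat Hermitian metric, put
$$G=\Aut(E),\qquad V=H^1(X,\End E),\qquad C=\{a\in V\mid a\cup a=0\},$$
where $C$ carries its natural scheme structure. We represent the elements of $V$ by harmonic $(0,1)$-forms. By Nadel \cite{n}, the bundles $E_a=(E,\bar\partial+a)$, $a\in C$, form the Kuranishi family of $E$. If $E$ is stable, the exponential map $a\mapsto E_a$ identifies the germs $(C,0)$ and $(\mathcal M,E)$. In general the local model of the moduli space is $C\git G$; see \cite{bs}.

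Fix integers $p,i,k\geq0$ and a polystable bundle $F$ with vanishing Chern classes. We study the analytic subspace
$$\Sigma=\{a\in C\mid \dim H^i(X,\Omega^p_X\otimes E_a\otimes F)\geq k\},$$
whose ideal is recalled in Section \ref{pairs}. For $k=0$ it is $C$ itself.

\begin{thm}[Wang, \cite{w}]\label{Wang}
Suppose that $E$ is stable, $p=0$, $F=\cO_X$ and $k=\dim H^i(X,E)$. Then, near the origin, $\Sigma$ is the intersection of $C$ with a linear subspace.
\end{thm}

Martinengo \cite{ma} had shown that these germs are quadratic. Budur and Wang \cite[Theorem 1.3]{bw} later treated all $p,i,k,F$ at a stable bundle. They identified the formal germ of $\Sigma$ with that of a resonance scheme, which is a determinantal subscheme of $C$ defined by cup products. They also proved versions for Higgs bundles and semisimple representations, extending work at the trivial representation in \cite{dps,dp}. These results give equations for the jump loci, but do not solve them. For local systems of rank two the components have been described, near the trivial representation in \cite{ps} and globally, on projective varieties, by Tran \cite{t}.

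Our main theorem says that the solutions are linear, in every rank and at every point of $\Mbar$. Call a subscheme $Y\subset V$ a \textbf{thickened linear subspace} if its support is a linear subspace $L$, and its ideal is generated by homogeneous polynomials in the linear forms that vanish on $L$. Thus $Y$ is the product of $L$ and a fat point.

\begin{thm}\label{main}
Let $E\in\Mbar$ and $p,i,k,F$ be arbitrary. There are finitely many thickened linear subspaces $Y_1,\dots,Y_m$ of $V$, contained in $\Sigma$ and with supports $L_1,\dots,L_m$, that have the following properties.
\begin{enumerate}[\rm(i)]
\item For every $\varepsilon>0$ there is a neighborhood $U$ of $E$ in $\Mbar$ such that each $E'\in U$ with $\dim H^i(X,\Omega^p_X\otimes E'\otimes F)\geq k$ is isomorphic to $E_v$ for some $v\in L_1\cup\dots\cup L_m$ with $|v|<\varepsilon$.
\item A $G$-invariant germ of a holomorphic function on $(V,0)$ lies in the ideal of $\Sigma$ if and only if it lies in the ideal of every $Y_j$.
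\end{enumerate}
\end{thm}

If $E$ is stable, then $G$ acts trivially on $V$, and (ii) determines the germ of $\Sigma$.

\begin{corollary}\label{stable}
At every point of $\mathcal M$, the exponential map identifies the germ of each jump locus, nilpotents included, with a finite union of thickened linear subspaces. In particular, all its associated primes, minimal or embedded, are generated by linear forms. This applies also to $\mathcal M$ itself.
\end{corollary}

Since $\Mbar$ is compact, (i) has a global consequence. For $r=1$ it gives back Theorem \ref{GL}, on taking Zariski closures.

\begin{corollary}
There are finitely many $E_j\in\Mbar$, with linear subspaces $L_j$ of their quadratic cones, such that the families $\{(E_j)_v\}_{v\in L_j}$ consist of bundles $E'$ with $\dim H^i(X,\Omega_X^p\otimes E'\otimes F)\geq k$, and contain every such $E'\in\Mbar$.
\end{corollary}

Now let $\mathbb E$ and $\mathbb F$ be semisimple local systems. Put $G=\Aut(\mathbb E)$ and $V=H^1(X,\End\mathbb E)$, and let $\pi:V\to V\git G$ be the quotient map. Consider the resonance scheme
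$$R=\{a\in V\mid a\cup a=0,\ \dim H^i(H^\bullet(X,\mathbb E\otimes\mathbb F),a\cup)\geq k\}.$$
Up to a smooth factor, its formal germ at $0$ is that of the jump locus in the representation scheme \cite[Theorems 1.4 and 1.5]{bw}. Let $\mu(a)=a\cup a\cup\omega^{n-1}$ be the complex moment map, where $\omega$ is the K\"ahler class and $n=\dim X$.

\begin{thm}\label{local}
If $\mathbb E$ is irreducible, then $R$ is a finite scheme-theoretic union of thickened linear subspaces. In general, there are a constant $c$ and finitely many varieties $Z_j\subset R$, each an irreducible component of $L_j\cap\mu^{-1}(0)$ for a linear subspace $L_j\subset V$, with the following property. For every $a\in R$ there is $v\in\bigcup Z_j$ with $\pi(v)=\pi(a)$ and $|v|\leq c|a|$. The same holds for stable, respectively polystable, Higgs bundles with vanishing Chern classes.
\end{thm}

The natural stronger statements are false, as we show in Section \ref{examples}. One cannot omit the thickenings, or the moment map in Theorem \ref{local}. Nor can the spaces $L_j$ of Theorem \ref{main} be required to meet the non-closed orbits, that is, to account for the semistable bundles that are not polystable.

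For the proof we apply Hodge theory repeatedly. Let $\theta$ be a vector of the resonance scheme that has minimal length in its orbit. Multiplication by $\theta$ and by its conjugate then behave like $\bar\partial$ and $\partial$ on the finite-dimensional cohomology of $X$. The harmonic elements for these operators form a smaller object of the same kind. Its resonance scheme is a slice at $\theta$ and is invariant under translation by $\theta$. Iterating this construction builds the linear spaces one direction at a time.

Several ideas are borrowed. The Hodge-theoretic arguments of Section \ref{pairs} follow \cite{dgms,gm,n,s,bw}. Passing a K\"ahler package to the cohomology of a finite-dimensional differential is familiar from polarized Hodge--Lefschetz modules \cite{gn}. Deducing linearity from a conical structure at every point goes back to \cite{gl}. Finally, Verbitsky \cite{v} proved that the reduced tangent cone of a singular hyperk\"ahler variety is a union of linear subspaces. Together with \cite{f,bw}, this offers another route to the \emph{reduced} statements at \emph{stable} points, and we claim no novelty for that case. The new points are the scheme structure and the strictly polystable objects, where Verbitsky's conclusion fails for the moduli space already on curves.

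All brackets and commutators below are graded. The adjoint of an operator $T$ is written $T^\dagger$, and Artinian local rings are finite-dimensional over $\C$.

\section{K\"ahler pairs and their Hodge theory}\label{pairs}
For a bounded above complex $(F^\bullet,d)$ of finite free modules over a Noetherian ring, the \textbf{cohomology jump ideal} $J^i_k$ is generated by the minors of size $\operatorname{rank}F^i-k+1$ of $d^{i-1}\oplus d^i$. It depends only on the quasi-isomorphism class of the complex, and it commutes with derived base change \cite[Section 2]{bw}. All jump loci in this paper are defined by these ideals; for $\Sigma$ one uses the derived direct image of the family. In the situation of Theorem \ref{Wang}, this agrees with the definition in \cite{w}.

\begin{defn}
A \textbf{K\"ahler pair} consists of a graded complex Lie algebra $A$ and a graded $A$-module $M$, both living in finitely many non-negative degrees, with the following data:
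\begin{itemize}
\item Hermitian inner products on $A$ and $M$, for which distinct degrees are orthogonal;
\item a linear operator $\Lambda$ of degree $-2$ on $A$ and on $M$;
\item a conjugate-linear isometric automorphism $\sigma:a\mapsto a^\sigma$ of the graded Lie algebra $A$, with $\sigma^2=-1$ on $A^1$.
\end{itemize}
We require that each $a\in A^1$, as an operator on $A$ and on $M$, satisfies
\begin{equation}\label{K}
a^\dagger=[\Lambda,a^\sigma],\qquad [\Lambda,a^\dagger]=0.
\end{equation}
Two derivations $d,\delta$ of $(A,M)$ of degree one are \textbf{Hodge differentials} if $\sigma d=\delta\sigma$ on $A$, if
\begin{equation}\label{H}
d^2=\delta^2=[d,\delta]=0,\quad d^\dagger=[\Lambda,\delta],\quad\delta^\dagger=-[\Lambda,d],\quad[\Lambda,d^\dagger]=0,
\end{equation}
and if $\Delta=[d,d^\dagger]$ has finite-dimensional kernel and is bijective on the orthogonal complement of this kernel.
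\end{defn}

Given Hodge differentials, we call the elements of $\ker\Delta$ harmonic. Let $P$ be the orthogonal projection onto them, and put $h=d^\dagger\Delta^{-1}(1-P)$. Then
$$dh+hd=1-P,$$
and $h$ vanishes on $\ker d^\dagger$. The harmonic elements represent the $d$-cohomology of $(A,M)$. They therefore form a graded Lie algebra and a module, with products $P[a,b]$ and $P(ax)$. We call this the \textbf{harmonic pair}.

\begin{lemma}\label{harm}
We have $\Delta=[\delta,\delta^\dagger]$ and $h(\ker\delta)\subset\im\delta$. The operators $\Lambda$ and $\sigma$ commute with $P$, and they make the harmonic pair a K\"ahler pair.
\end{lemma}
\begin{proof}
Expanding $[\Lambda,[d,\delta]]=0$ gives $[d,d^\dagger]=[\delta,\delta^\dagger]$. Hence $\Delta$ commutes with $\delta$, and $\ker\delta=\ker\Delta\oplus\im\delta$. Expanding $[\Lambda,\delta^2]=0$ gives $[d^\dagger,\delta]=0$. So $h\delta=-\delta h$, and $h(\ker\delta)\subset\im\delta$.

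Next, $[\Lambda,\Delta]=-[\delta^\dagger,d^\dagger]=0$ and $\sigma\Delta\sigma^{-1}=[\delta,\delta^\dagger]=\Delta$. Thus $\Lambda$ and $\sigma$ commute with $P$. A harmonic $a\in A^1$ acts on the harmonic pair by $PaP$. We obtain \eqref{K} for this action by multiplying \eqref{K} by $P$ on both sides.
\end{proof}

\begin{lemma}\label{pert}
Let $(B,\fm)$ be an Artinian local ring, and let $b\in A^1\otimes\fm$ satisfy
$$db+\tfrac12[b,b]=0,\qquad\delta b=0.$$
Let $M'\subset M$ be a graded subspace such that $d$, $h$ and $b$ preserve $M'\otimes B$. Then $(M'\otimes B,d+b)$ is homotopy equivalent over $B$ to the complex $PM'\otimes B$ whose differential is multiplication by $Pb$ in the harmonic pair.
\end{lemma}
\begin{proof}
By the homological perturbation lemma \cite{c}, the complex is homotopy equivalent to $PM'\otimes B$ with the differential
$$x\longmapsto\sum_{j\geq0}(-1)^jPb(hb)^jx .$$
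The operator $b$ anticommutes with $\delta$. So for harmonic $x$ we have $bx\in\ker\delta$, and $hbx\in\im\delta$ by Lemma \ref{harm}. Both $b$ and $h$ preserve $\im\delta$, and $P$ kills it. Only the term $P(bx)$ remains. Finally $b-Pb=\delta f$ for some $f$, and $P((\delta f)x)=P\delta(fx)=0$.
\end{proof}

An element $\theta\in A^1$ is \textbf{balanced} if it is orthogonal to $[A^0,\theta]$. The next lemma is a finite-dimensional counterpart of the flatness of Hermitian--Einstein Higgs bundles with vanishing Chern classes.

\begin{lemma}\label{bal}
Let $(A,M)$ be a finite-dimensional K\"ahler pair, and let $\theta\in A^1$ be balanced with $[\theta,\theta]=0$. Then $[\theta,\theta^\sigma]=0$, and the operators $d=\theta$ and $\delta=\theta^\sigma$ are Hodge differentials.
\end{lemma}
\begin{proof}
Everything except $[d,\delta]=0$ follows directly from \eqref{K} and the properties of $\sigma$. Put $\Psi=[\theta,\theta^\sigma]=d\theta^\sigma=\delta\theta$. Then $\delta\Psi=0$. Since $\Lambda\theta=0$ for reasons of degree, and $\theta$ is balanced, we have $\Lambda\Psi=[\Lambda,\delta]\theta=d^\dagger\theta=0$. Hence $d^\dagger\Psi=[\Lambda,\delta]\Psi=0$, and $|\Psi|^2=\langle\theta^\sigma,d^\dagger\Psi\rangle=0$.
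\end{proof}

\section{Linearity of resonance schemes}\label{lin}
In this section we fix the following data:
\begin{itemize}
\item a finite-dimensional K\"ahler pair $(A,M)$;
\item a connected compact group $K$ acting on $(A,M)$ and preserving all the structure, whose complexification $G$ has Lie algebra $A^0$, the derivative of the action being the given action of $A^0$;
\item a $K$-stable subspace $V\subset A^1$;
\item a $K$-stable graded subspace $M'\subset M$, preserved by $a$ and $a^\dagger$ for all $a\in V$.
\end{itemize}
Let $C\subset V$ be the subscheme $[a,a]=0$. The \textbf{resonance scheme} $R\subset C$ is defined by the ideal $J^i_k$ of the complex $(M'\otimes\cO(C),a)$, where $a$ is the tautological element. It is a $G$-stable cone. Put $\mu(a)=\Lambda[a,a]\in A^0$, and call $V$ \textbf{isotropic} if $\Lambda[V,V]=0$.

The closure of any $G$-orbit contains a vector of minimal length, and such a vector is balanced. By Kempf and Ness \cite{kn}, a balanced vector has a closed orbit, and its stabilizer in $G$ is the complexification of its stabilizer in $K$.

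Let $\theta\in R$ be balanced, and let $(A_\theta,M_\theta)$ be the harmonic pair for $d=\theta$ and $\delta=\theta^\sigma$. Let $K_\theta$ and $G_\theta$ be the identity components of the stabilizers of $\theta$, and put
$$V_\theta=V\cap A_\theta,\qquad M'_\theta=M'\cap M_\theta=PM'.$$
The Lie algebra of $G_\theta$ is $A^0\cap\ker d=A^0_\theta$. By Lemmas \ref{harm} and \ref{bal}, these are again data of the above kind, and $V_\theta$ is isotropic if $V$ is. They define $C_\theta$, $R_\theta$ and $\mu_\theta$. The vector $\theta$ lies in $V_\theta$ and acts by zero on $A_\theta$ and $M_\theta$. So all three are invariant under translation by $\theta$.

\begin{prop}\label{slice}
Let $\theta\in R$ be balanced.
\begin{enumerate}[\rm(i)]
\item The action map $G\times(R\cap\ker\delta)\to R$ is smooth at $(1,\theta)$.
\item If $V$ is isotropic, then $R_\theta$ is a closed subscheme of $R$, and it coincides with $R\cap\ker\delta$ near $\theta$.
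\item If $V=A^1$, there is a $K_\theta$-equivariant holomorphic map $f$ from a ball about $0$ in $A^1_\theta$ to $A^0$, with $f(0)=0$, such that
$$s(\alpha)=\theta+\alpha+\delta f(\alpha)$$
identifies the germs of $\mu_\theta^{-1}(0)$ and $R_\theta$ at $0$ with the germs of $\mu^{-1}(0)\cap\ker\delta$ and $R\cap\ker\delta$ at $\theta$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $a=\theta+b$ and $\Phi=\frac12[a,a]=db+\frac12[b,b]$.

(i) The space $S=V\cap\ker d^\dagger$ contains $\theta$. It is the orthogonal complement in $V$ of the tangent space $dA^0$ to the orbit. So $G\times S\to V$ is smooth at $(1,\theta)$, and so is its base change $G\times(R\cap S)\to R$. On $A^1$ we have $d^\dagger=\Lambda\delta$, whence $V\cap\ker\delta\subset S$. It remains to show that the germ of $C\cap S$ at $\theta$ lies in $\ker\delta$.

Work over the local ring of this germ, so that $b$ has coefficients in the maximal ideal. Put $u=\delta a=\delta b$. Then $Pu=0$ and $d^\dagger u=-\delta d^\dagger b=0$. Applying $\delta$ to $\Phi=0$ gives $du=[u,b]$. Therefore
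$$u=hdu=h[u,b].$$
Nakayama's lemma, applied to the ideal of coefficients of $u$, gives $u=0$.

(ii) For $b\in V$ we have $\delta^\dagger b=-\Lambda[\theta,b]=0$. Hence $V\cap\ker\delta=V_\theta$. If $b,b'\in V_\theta$, then $[b,b']$ is killed by $d$, $\delta$ and $\Lambda$, so it is harmonic. Thus $C\cap\ker\delta=C_\theta$ as schemes.

Apply Lemma \ref{pert} over the Artinian quotients of the local ring of $C_\theta$ at $\theta$. It shows that $(M',\theta+b)$ and $(M'_\theta,b)=(M'_\theta,\theta+b)$ have the same jump ideals. By Krull's intersection theorem, $R\cap\ker\delta$ and $R_\theta$ agree near $\theta$. Finally, $R_\theta$ is a cone invariant under translation by $\theta$, so it is also a cone with vertex $\theta$. A polynomial that vanishes on its germ at $\theta$ therefore vanishes on the whole scheme. This proves $R_\theta\subset R$.

(iii) An element $b\in A^1\cap\ker\delta$ is uniquely $\alpha+\delta f$, with $\alpha\in A^1_\theta$ and $f\in A^0$ orthogonal to $A^0_\theta$. Since $[b,b]-[\alpha,\alpha]\in\im\delta$, and $\Lambda d=-\delta^\dagger$ on $A^1$, we have
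$$P\Phi=\tfrac12P[\alpha,\alpha],\qquad P\mu(a)=\mu_\theta(\alpha),\qquad(1-P)\mu(a)=-2\Delta f+O(|b|^2).$$
By the implicit function theorem, $(1-P)\mu(a)=0$ has a unique small solution $f=f(\alpha)$, which is equivariant by uniqueness. This gives the first identification.

On the germ of $\mu^{-1}(0)\cap\ker\delta$ we have $\delta\Phi=0$ and $\Lambda\Phi=0$, hence $d^\dagger\Phi=0$. The Jacobi identity gives $d\Phi=-[b,\Phi]$. Thus $\Phi=P\Phi-h[b,\Phi]$, and the equations $\Phi=0$ and $P\Phi=0$ are equivalent for small $b$. So $s$ identifies the germs of $C_\theta$ and $C\cap\ker\delta$. Lemma \ref{pert} identifies the jump ideals, as in (ii).
\end{proof}

Let $N\subset V$ be the space of elements that act by zero on both $A$ and $M$. The connected group $G$ fixes $N$ pointwise, and $R$ and $\mu$ are invariant under translation by $N$. Hence
$$R=N\times R',\qquad R'=R\cap N^\perp .$$
Let $\mathcal B$ be the compact set of balanced unit vectors in $R'$. For $\theta\in\mathcal B$, the corresponding subspace $N_\theta\subset V_\theta$ contains $N\oplus\C\theta$, because $d$ and $\delta$ kill $N$. So
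\begin{equation}\label{drop}
\dim V_\theta/N_\theta<\dim V/N .
\end{equation}

\begin{thm}\label{alg}
Suppose that $V$ is isotropic. There are a constant $c$ and finitely many thickened linear subspaces $Y_j\subset R$, with supports $L_j\supset N$, such that
\begin{enumerate}[\rm(i)]
\item for each $a\in R$, the closure $\overline{Ga}$ contains some $v\in\bigcup L_j$ with $|v|\leq c|a|$;
\item the restriction map $\cO(R)^G\to\prod_j\cO(Y_j)$ is injective.
\end{enumerate}
\end{thm}
\begin{proof}
We may assume that $R$ is not empty, so that $N\subset R$. We argue by induction on $\dim V/N$. The argument includes the initial case, in which $\mathcal B$ is empty.

For $\theta\in\mathcal B$, inequality \eqref{drop} provides a finite family $\mathcal Y_\theta$ and a constant $c_\theta$ that satisfy the theorem for $R_\theta$ and $G_\theta$. By Proposition \ref{slice}, the members of $\mathcal Y_\theta$ lie in $R$, and the action map $\phi_\theta:G\times R_\theta\to R$ is smooth at $(1,\theta)$. Choose a Euclidean open neighborhood of $(1,\theta)$ on which $\phi_\theta$ is smooth and the second coordinate has length less than $2$. Its image $U_\theta$ is open in $R$. Finitely many of the $U_\theta$ cover $\mathcal B$. From now on $\theta$ ranges over the corresponding finite set. Let $\mathcal Y$ consist of $N$ and the members of these $\mathcal Y_\theta$.

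First we verify (i). Write $a=a_0+a'$ with $a_0\in N$ and $a'\in R'$, and let $a''$ be a shortest vector in $\overline{Ga'}$. If $a''=0$, take $v=a_0$. Otherwise $a''/|a''|$ lies in $\mathcal B$, hence in some $U_\theta$. It is then conjugate to a vector of $R_\theta$ of length less than $2$. By induction, its orbit closure contains a point $w$ of a member of $\mathcal Y_\theta$, with $|w|\leq2c_\theta$. The vector $v=a_0+|a''|w$ lies in the same member and in $\overline{Ga}$, and $|v|\leq(1+2c_\theta)|a|$.

To obtain (ii) we add one more member to $\mathcal Y$. Every $Y\in\mathcal Y$ is of the form $N\times Y'$ with $Y'\subset R'$. Let $Q=\cO(R')^G$, a finitely generated graded algebra, and let $J\subset Q$ be the homogeneous ideal of elements that restrict to zero on every $Y'$. The kernel of the map in (ii) is $\cO(N)\otimes J$.

Let $g\in J$ be homogeneous, and regard it as an element of $\cO(R)^G$. Its restriction to $R_\theta$ is $G_\theta$-invariant and vanishes on the members of $\mathcal Y_\theta$, so it is zero by induction. By invariance $\phi_\theta^*g=0$, and by flatness the germ of $g$ is zero at every point of $U_\theta$. The support of $g$, as a section of the structure sheaf of $R'$, is therefore a closed $G$-stable cone that misses $\mathcal B$. Every orbit in this cone has $0$ in its closure. So the elements of the irrelevant ideal $Q_+$ vanish at all its points, and a power of $Q_+$ annihilates $g$.

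Since $J$ is finitely generated, it follows that $J$ is finite-dimensional. Choose $l\geq1$ larger than all degrees that occur in $J$, and let $\fm\subset\cO(R')$ be the ideal of the origin. Then $J$ injects into $\cO(R')/\fm^l$. Adding $N\times\Spec(\cO(R')/\fm^l)$ to $\mathcal Y$ gives (ii).
\end{proof}

\begin{thm}\label{alg2}
Suppose that $V=A^1$, and let $\pi:V\to V\git G$ be the quotient map. There are a constant $c$ and finitely many varieties $Z_j\subset R$, each an irreducible component of $L_j\cap\mu^{-1}(0)$ for a linear subspace $L_j\supset N$, such that for each $a\in R$ there is $v\in\bigcup Z_j$ with $\pi(v)=\pi(a)$ and $|v|\leq c|a|$.
\end{thm}
\begin{proof}
Call a subvariety of $R$ of this kind a piece. Pieces are invariant under scaling and under translation by $N$, since connected groups preserve irreducible components. We may assume that $R$ is not empty; then $N$ is a piece. We again use induction on $\dim V/N$. By the compactness and scaling argument for Theorem \ref{alg}(i), it suffices to prove the following for each $\theta\in\mathcal B$. There are finitely many pieces such that, for all $a\in R$ near $\theta$, one of them contains a vector $v$ with $\pi(v)=\pi(a)$ and $|v|<2$.

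Let $Z'\subset L'\cap\mu_\theta^{-1}(0)$ be one of the pieces of $R_\theta$ given by induction. We have $L'\supset N\oplus\C\theta$. Put $L=L'\oplus\delta A^0$. The map $s$ of Proposition \ref{slice}(iii) identifies the germ of $L'\cap\mu_\theta^{-1}(0)$ at $0$ with that of $L\cap\mu^{-1}(0)$ at $\theta$. It takes the germ of $Z'$ to a union of analytic branches of $L\cap\mu^{-1}(0)$ that lie in $R$. The Zariski closures of these branches are pieces of $R$. We take all pieces that arise in this way.

If $a\in R$ is near $\theta$, then by Proposition \ref{slice} it is conjugate to $s(\alpha)$ for a small $\alpha\in R_\theta$. By induction, some $Z'$ contains a vector $w$ with $|w|\leq c_\theta|\alpha|$ that has the same image as $\alpha$ in $V_\theta\git G_\theta$. Let $g$ be a $G$-invariant polynomial. The holomorphic function $g\circ s$ on the ball is $K_\theta$-invariant, so the homogeneous terms of its Taylor series are $G_\theta$-invariant. Hence $g(s(w))=g(s(\alpha))=g(a)$, and we can take $v=s(w)$.
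\end{proof}

\section{Deformation of polystable bundles and local systems}
We first produce the K\"ahler pairs. We use the theory of harmonic bundles in \cite[Sections 1 and 2]{s}. A semisimple local system, or a polystable Higgs bundle with vanishing Chern classes, comes from a Hermitian Higgs bundle $(E,\bar\partial,\varphi)$ for which $D'+D''$ is flat, where
$$D''=\bar\partial+\varphi,\qquad D'=\partial+\varphi^* .$$
The points of $\Mbar$ are the case $\varphi=0$. The operators $D'$ and $D''$ have square zero and anticommute. If $\Lambda_\omega$ denotes contraction with the K\"ahler form, they satisfy
$$(D'')^\dagger=-\sqrt{-1}\,[\Lambda_\omega,D'],\qquad(D')^\dagger=\sqrt{-1}\,[\Lambda_\omega,D''].$$
The operators $D''$ and $D'+D''$ have the same harmonic forms.

Let $E$ and $F$ be harmonic bundles. Consider the graded Lie algebra of smooth forms with values in $\End E$, and its module of smooth forms with values in $E\otimes F$, with the $L^2$ inner products. Put $\Lambda=-\sqrt{-1}\,\Lambda_\omega$. For an endomorphism $T$ and a scalar form $\beta$ of type $(e,e')$, put
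$$(T\otimes\beta)^\sigma=(-1)^{e+1}\,T^*\otimes\bar\beta .$$

\begin{lemma}\label{geom}
These data form a K\"ahler pair, with Hodge differentials $d=D''$ and $\delta=D'$.
\end{lemma}
\begin{proof}
The map $\sigma$ is the tensor product of the Lie algebra automorphism $T\mapsto-T^*$ and the algebra automorphism $\beta\mapsto(-1)^e\bar\beta$. Both are conjugate-linear isometries, and $\sigma^2=-1$ in degree one. The first identity in \eqref{K} follows from the pointwise formula
$$(\beta\wedge)^\dagger=\mp\sqrt{-1}\,[\Lambda_\omega,\bar\beta\wedge]$$
for $\beta$ of type $(1,0)$ and $(0,1)$ respectively. The identities $[\Lambda,a^\dagger]=0$ and $[\Lambda,d^\dagger]=0$ hold because $a$ and $D''$ commute with $\omega\wedge$. We have $\sigma D''=D'\sigma$ because $\sigma\bar\partial=\partial\sigma$ and $\varphi^\sigma=\varphi^*$. The remaining conditions are the identities quoted above and the Hodge theorem.
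\end{proof}

By Lemma \ref{harm}, the harmonic forms give a finite-dimensional K\"ahler pair $(A,M)$. It is the cohomology of $\End E$ and $E\otimes F$ with its cup products, for $D''$ as well as for $D'+D''$. The algebra $A^0$ consists of the parallel endomorphisms of $E$. It is closed under adjoints, so it is a product of matrix algebras. We take $K$ to be its unitary group, which is connected and has complexification $G=\Aut(E)$.

\begin{proof}[Proof of Theorem \ref{local}]
Take $V=A^1$ and $M'=M$. The equations $\Lambda[a,a]=0$ and $a\cup a\cup\omega^{n-1}=0$ are equivalent, so the general statement is Theorem \ref{alg2}. In the irreducible case $A^0=\C\cdot\mathrm{id}$. Since $\Lambda[a,b]\in A^0$ has trace zero, $V$ is isotropic. As $G$ acts trivially on $V$, Theorem \ref{alg}(ii) says that $R=\bigcup Y_j$ as schemes.
\end{proof}

From now on let $E$ and $F$ be as in Theorem \ref{main}, so that the Higgs fields are zero. Take
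$$V=A^{0,1}=H^1(X,\End E),\qquad M'=H^\bullet(X,\Omega_X^p\otimes E\otimes F).$$
The space $V$ is isotropic, because $\Lambda$ kills forms of type $(0,2)$. Its elements and their adjoints preserve $M'$. Let $R$ be the resonance scheme at the term $H^i(X,\Omega^p_X\otimes E\otimes F)$, which has total degree $p+i$.

The bracket of two harmonic $(0,1)$-forms is killed by $\bar\partial$, $\partial$ and $\Lambda$, so it is harmonic. This is Nadel's lemma, and it shows that $\bar\partial+a$ is integrable over the scheme $C$. For stable $E$, the first two parts of the next proposition are due to \cite{bw} and \cite{n}.

\begin{prop}\label{kur}
\begin{enumerate}[\rm(i)]
\item The subspaces $\Sigma$ and $R$ of $C$ have the same germ at $0$.
\item For every $\eta>0$, each $E'\in\Mbar$ close enough to $E$ is isomorphic to $E_a$ for some $a\in C$ with $|a|<\eta$.
\item If $E_a$ is polystable and $\theta$ is a shortest vector in $\overline{Ga}$, then $E_a\cong E_\theta$.
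\end{enumerate}
\end{prop}
\begin{proof}
(i) Let $B$ be an Artinian quotient of the local ring of $C$ at $0$. Over $B$, the cohomology of the family is computed by the forms of type $(p,\bullet)$ with values in $E\otimes F\otimes B$, with differential $\bar\partial+a$. As $a$ is harmonic, Lemma \ref{pert} replaces this complex by $(M'\otimes B,a)$. So the two jump ideals have the same image in every such $B$, and they are equal.

(ii) The bundle $E'$ is given by a flat connection that is $C^\infty$-close to that of $E$. By Kuranishi's gauge fixing, $E'\cong(E,\bar\partial+b)$ with $\bar\partial^\dagger b=0$ and $b$ small in a H\"older norm. Integrability gives $b+\frac12h[b,b]=Pb$. The map $b\mapsto b+\frac12h[b,b]$ is injective near $0$, and it fixes $Pb$ by Nadel's lemma. Hence $b=Pb$, and $b\in C$.

(iii) The orbit $G\theta$ is closed. By the Hilbert--Mumford criterion \cite[Theorem 1.4]{k}, there is a one-parameter subgroup $\lambda$ of $G$ such that $a_0=\lim_{t\to0}\lambda(t)a$ exists and lies in $G\theta$. The weight spaces $E^j$ of $\lambda$ are holomorphic direct summands of $E$, so they have degree zero. Since the limit exists, $a$ preserves the subbundles $\bigoplus_{j\geq l}E^j$. These form a filtration of $E_a$ by holomorphic subbundles of degree zero, whose associated graded bundle is $E_{a_0}$. As $E_a$ is polystable of degree zero, the filtration splits. So $E_a\cong E_{a_0}\cong E_\theta$.
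\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Y_j$, $L_j$ and $c$ be given by Theorem \ref{alg}. By Proposition \ref{kur}(i), the ideal sheaf of $\Sigma$ restricts to zero on $Y_j$ near the origin. The structure sheaf of $Y_j$ is a free module over that of $L_j$, so a coherent subsheaf that vanishes near a point is zero. Hence all of $Y_j$ lies in $\Sigma$.

Let $E'$ be as in (i). If $U$ is small, then $E'\cong E_a$ with $a\in R$ and $c|a|<\varepsilon$, by parts (i) and (ii) of Proposition \ref{kur}. By part (iii), we may replace $a$ by a shortest vector in $\overline{Ga}$. Then $Ga$ is closed, and Theorem \ref{alg}(i) gives $v\in Ga\cap\bigcup L_j$ with $|v|<\varepsilon$. We have $E_v\cong E'$, which proves (i).

The ideals of $R$ and of the $Y_j$ are homogeneous. A holomorphic germ lies in one of them exactly when each homogeneous term of its Taylor series does. For an invariant germ these terms are invariant polynomials. So (ii) follows from Theorem \ref{alg}(ii) and Proposition \ref{kur}(i).
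\end{proof}

\begin{remark}
The proof applies without change to $\rho(E)\otimes F$ in place of $E\otimes F$, for any rational representation $\rho$ of $GL_r$. Theorem \ref{alg}(ii) also shows that every component of $R\git G$, embedded or not, is dominated by one of the $L_j$, and hence is unirational. We do not know whether the normalization of each component is the quotient of a vector space by a reductive group.
\end{remark}

\section{Examples}\label{examples}

\begin{example}
Several subspaces are needed, and so are the thickenings. Take $E=F=\cO_X$, $p=0$ and $i=k=1$. If $X=X_1\times X_2$ is a product of curves of genus at least two, the jump locus is $\Pic^0(X_1)\cup\Pic^0(X_2)$, which has two branches at $E$. If $X$ is a complex torus of dimension three, then $(M'\otimes\cO(V),a)$ is the Koszul complex on three variables, and the jump ideal is the cube of the maximal ideal. So Theorem \ref{Wang} does not extend verbatim to $k<\dim H^i(X,E)$.
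\end{example}

\begin{example}
Corollary \ref{stable} does not hold for $\Sigma$ at strictly polystable points. Let $X$ be an elliptic curve, $E=\cO_X^{\oplus2}$, $F=\cO_X$, $p=i=0$ and $k=1$. Then $R$ is the irreducible quadric $\det=0$ in the space of $2\times2$ matrices. In accordance with Theorem \ref{main}, each of its closed orbits meets the line of matrices $\operatorname{diag}(t,0)$.
\end{example}

\begin{example}
One might still hope for finitely many linear subspaces of $R$ that meet all orbits, closed or not. This fails already for $R=C$. Let $X$ be an abelian variety of dimension $12$ and $E=\cO_X^{\oplus r}$, so that $C$ is the scheme of commuting $12$-tuples of $r\times r$ matrices. If $C$ were covered by finitely many sets $G\cdot L_j$ with $L_j\subset C$ linear, all its irreducible components would be unirational. The pairs consisting of a tuple and a cyclic vector form an open subset of $C\times\C^r$, which maps onto the Hilbert scheme of $r$ points in $\mathbb A^{12}$. All components of this Hilbert scheme would then be unirational. But Farkas, Pandharipande and Sammartano \cite{fps} proved that, for suitable $r$, it has a component that is not rationally connected.
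\end{example}

\begin{example}
The moment map cannot be removed from Theorem \ref{local}. Let $X$ be a curve of genus $g\geq3$, let $\mathbb E$ be the sum of two distinct local systems of rank one, and let $k=0$. Then $V=\C^{4g}\oplus W\oplus W^\vee$ with $\dim W=2g-2$. The scheme $R=\mu^{-1}(0)$ is the quadric defined by the pairing of $W$ with $W^\vee$, and $G$ acts through $\C^*$ with weights $0,1,-1$. So $\dim R\git G=8g-6$. A linear subspace of $R$ has dimension at most $6g-2$, which is smaller.
\end{example}

\begin{thebibliography}{99}
\bibitem{bs} N. Buchdahl, G. Schumacher, \emph{An analytic application of geometric invariant theory}, arXiv:2008.04625.
\bibitem{bw} N. Budur, B. Wang, \emph{Cohomology jump loci of differential graded Lie algebras}, Compos. Math. 151 (2015); arXiv:1309.2264.
\bibitem{c} M. Crainic, \emph{On the perturbation lemma, and deformations}, arXiv:math/0403266.
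\bibitem{dgms} P. Deligne, P. Griffiths, J. Morgan, D. Sullivan, \emph{Real homotopy theory of K\"ahler manifolds}, Invent. Math. 29 (1975).
\bibitem{dp} A. Dimca, S. Papadima, \emph{Nonabelian cohomology jump loci from an analytic viewpoint}, arXiv:1206.3773.
\bibitem{dps} A. Dimca, S. Papadima, A. Suciu, \emph{Topology and geometry of cohomology jump loci}, Duke Math. J. 148 (2009).
\bibitem{fps} G. Farkas, R. Pandharipande, A. Sammartano, \emph{Irrational components of the Hilbert scheme of points}, arXiv:2405.11997.
\bibitem{f} A. Fujiki, \emph{Hyperk\"ahler structure on the moduli space of flat bundles}, in Lecture Notes in Math. 1468, Springer, 1991.
\bibitem{gm} W. Goldman, J. Millson, \emph{The deformation theory of representations of fundamental groups of compact K\"ahler manifolds}, Publ. Math. IH\'ES 67 (1988).
\bibitem{gl} M. Green, R. Lazarsfeld, \emph{Higher obstructions to deforming cohomology groups of line bundles}, J. Amer. Math. Soc. 4 (1991).
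\bibitem{gn} F. Guill\'en, V. Navarro Aznar, \emph{Sur le th\'eor\`eme local des cycles invariants}, Duke Math. J. 61 (1990).
\bibitem{k} G. Kempf, \emph{Instability in invariant theory}, Ann. of Math. 108 (1978).
\bibitem{kn} G. Kempf, L. Ness, \emph{The length of vectors in representation spaces}, in Lecture Notes in Math. 732, Springer, 1979.
\bibitem{ma} E. Martinengo, \emph{Local structure of Brill--Noether strata in the moduli space of flat stable bundles}, arXiv:0806.2056.
\bibitem{n} A. Nadel, \emph{Singularities and Kodaira dimension of the moduli space of flat Hermitian-Yang-Mills connections}, Compos. Math. 67 (1988), 121--128.
\bibitem{ps} S. Papadima, A. Suciu, \emph{Naturality properties and comparison results for topological and infinitesimal embedded jump loci}, Adv. Math. 350 (2019).
\bibitem{s} C. Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES 75 (1992).
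\bibitem{t} Q.-A. Tran, \emph{Rank two cohomology jump loci on projective varieties}, arXiv:2610.36251.
\bibitem{uy} K. Uhlenbeck, S.-T. Yau, \emph{On the existence of Hermitian-Yang-Mills connections in stable vector bundles}, Comm. Pure Appl. Math. 39 (1986).
\bibitem{v} M. Verbitsky, \emph{Desingularization of singular hyperk\"ahler varieties I}, arXiv:alg-geom/9611015.
\bibitem{w} B. Wang, \emph{Cohomology jump loci in the moduli spaces of vector bundles}, arXiv preprint, October 2012.
\end{thebibliography}
\end{document}
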